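\documentclass[twoside,10pt,a4paper,leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\parskip=\medskipamount
\newtheorem{Thm}{Theorem}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\itm}[1]{\makebox[2.4em][r]{\rm(#1)}\ }
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ok}{\hfill $\Box$}

\begin{document}
\begin{center}
{\large\bf Regular and toric quotients of local rings by cyclic groups}\\[4mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
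\end{center}
\vspace*{5mm}

When a finite group $G$ acts on a regular local ring $B$, the first question about the quotient is whether it is singular at all. For tame actions which are trivial on the residue field, Serre \cite{S} showed that $B^G$ is regular exactly when $G$ is generated by pseudo-reflections. For wild actions the tangent space carries too little information, and one turns to the fixed point scheme.

For $G$ of prime order $p$, Kir\'aly and L\"utkebohmert \cite[Theorem 2]{KL} proved that $B^G$ is regular if the ideal of the fixed point scheme is principal. They conjectured the converse and verified it for $p\le 3$. Wewers, who had obtained a special case of their criterion, asked the same question; he also reports on a two-dimensional case settled by Kir\'aly, cf.\ \cite[\S1]{W}. More recently, Totaro \cite[Theorem 2.2]{T} found a sufficient condition for $B^G$ to have a toric singularity, and asked for a condition which is necessary and sufficient. For linear actions of $p$-groups, Chen \cite[Theorem 1.3]{C} has shown that the ring of invariants is regular as soon as it is a direct summand. This fails for non-linear actions, by Totaro's examples.

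In this paper we prove the conjecture of Kir\'aly and L\"utkebohmert, for all primes and without any assumption on the dimension, the characteristic or the residue field. It follows from a converse to their theorem for normal rings. The same method answers Totaro's question. Finally we consider cyclic groups of arbitrary order $n$ in residue characteristic $p$. We show that the fixed point schemes of the group elements decide on the regularity of the quotient if and only if $p^2\nmid n$, and we give the criterion in that range. Non-abelian groups are not treated, and for $p^2\mid n$ our results are only negative.

The main tool is a description of all $B^G$-linear endomorphisms of $B$ by the powers of a single divided difference operator. It is modelled on Demazure's operators \cite{D} and on the theory of quotients by $p$-closed vector fields; cf.\ \cite{RS} and \cite{Y}. The linear map $\bar\theta$ below, and the idea of passing to a torsor on which the fixed point scheme becomes a divisor, are due to Totaro.\\

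We keep the notation of \cite{KL}. Throughout, $B$ is a noetherian normal local ring with maximal ideal $\m$ and residue field $k_B$, and $G$ is a finite group of automorphisms of $B$. The ring $A:=B^G$ is normal and local; it is not assumed to be noetherian. Let $K\subset L$ be the fields of fractions of $A\subset B$. The letter $\q$ denotes a prime ideal of $B$ of height one, and $v_\q$ its valuation. The {\it augmentation ideal} of $g\in G$ is
$$
I_g:=(g(b)-b\;;\;b\in B)\subset B\;.
$$
It depends only on the subgroup generated by $g$. Unless stated otherwise, $G=\langle\sigma\rangle$ has prime order $p$, and we write $I:=\sigma-\id$ and $I_G:=I_\sigma$.

\begin{Thm}\label{Thm:Main}
Let $G$ be of prime order. The following conditions are equivalent:\\[2mm]
\itm{a} $I_G$ is principal.\\[1mm]
\itm{b} $B$ is a monogenous $A$-algebra.\\[1mm]
\itm{c$'$} $B$ is a free $A$-module, and $\Hom_A(B,A)\cong B$ as a $B$-module.\\[2mm]
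If $B$ is factorial or Gorenstein, they are equivalent to\\[2mm]
\itm{c} $B$ is a free $A$-module.\\[2mm]
If $B$ is regular, they are also equivalent to\\[2mm]
\itm{d} $A$ is regular.
\end{Thm}

The implication (d)$\to$(a) is the conjecture. In geometric terms, the singular locus of the quotient of a regular scheme by $G$ is the image of the set of points where the fixed point scheme is not a Cartier divisor.

Now let $B$ be regular with ${\rm char}\,k_B=p$, and suppose that $I_G$ is not principal. Let $f$ be a greatest common divisor of the elements of $I_G$. Then $\theta:=f^{-1}(\sigma-\id)$ maps $B$ into $\m$, and
\begin{equation}\label{eq:Leibniz}
\theta(ab)=\theta(a)\,b+a\,\theta(b)+f\,\theta(a)\,\theta(b)\;.
\end{equation}
Hence $\theta$ induces a $k_B$-linear endomorphism of each $\m^j/\m^{j+1}$. We denote the one on $\m/\m^2$ by $\bar\theta$. Up to a non-zero scalar it does not depend on $f$.

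\begin{Def}\rm
A local ring is a {\it $\mu_p$-quotient of type $\frac1p(n_1,\ldots,n_d)$} if it is the part $R_0$ of degree zero of a $\mathbb Z/p$-graded regular local ring $R$ which has the same residue field and a regular system of parameters that are homogeneous of degrees $n_1,\ldots,n_d$. A local ring $A$ is {\it toric} if its strict henselization $A^{\sh}$ is noetherian and admits a regular log structure in the sense of Kato \cite{K}.
\end{Def}

\begin{Thm}\label{Thm:Toric}
Let $B$ be regular, let $G$ be of order $p={\rm char}\,k_B$, and assume that $I_G$ is not principal. The following conditions are equivalent:\\[2mm]
\itm{i} $A$ is a direct summand of the $A$-module $B$.\\[1mm]
\itm{ii} $\bar\theta$ is not nilpotent.\\[1mm]
\itm{iii} $A^{\sh}$ is a $\mu_p$-quotient.\\[1mm]
\itm{iv} $A$ is toric.\\[2mm]
In this case $\bar\theta$ is diagonalizable over the separable closure of $k_B$, with eigenvalues $\lambda n_1,\ldots,\lambda n_d$ where $\lambda\neq0$ and $n_j\in\mathbb F_p$, and $A^{\sh}$ is of type $\frac1p(n_1,\ldots,n_d)$.
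\end{Thm}

The last theorem concerns groups of composite order. Together with Serre's theorem it covers all cyclic groups acting trivially on the residue field.

\begin{Thm}\label{Thm:Cyclic}
Let $p$ be a prime number.\\[2mm]
\itm{i} Let $B$ be regular with ${\rm char}\,k_B=p$. Let $G=P\times H$ be abelian and act trivially on $k_B$, where $|P|=p$ and $p\nmid|H|$. Set $e_\q:=\#\{h\in H\,;\,I_h\subset\q\}$ and choose $f^+\in B$ with
$$
v_\q(f^+)=e_\q\cdot\big\lceil v_\q(I_P)/e_\q\big\rceil\quad\mbox{for all }\q\;.
$$
Then $B^G$ is regular if and only if $H$ is generated by elements with principal augmentation ideal and $f^+\in I_P$.\\[2mm]
\itm{ii} Let $n$ be divisible by $p^2$. There exist a regular local ring $B$ of characteristic $p$ and two automorphisms $\sigma_0,\sigma_1$ of order $n$, trivial on $k_B$, such that $I_{\sigma_0^j}=I_{\sigma_1^j}$ for all $j$, while $B^{\sigma_0}$ is regular and $B^{\sigma_1}$ is not. If $n$ is a power of $p$, all these ideals can be taken to be principal.
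\end{Thm}

We begin with the preparations for Theorem~\ref{Thm:Main}.

\begin{Rem}\label{Rem:KL}\rm
We use the following results of \cite[Theorem 2 and Proposition 5]{KL}. If $I_G$ is principal, it is generated by $I(y)$ for some $y\in B$, and for every such $y$ the elements $1,y,\ldots,y^{p-1}$ form an $A$-basis of $B$. One has (a)$\leftrightarrow$(b)$\to$(c), and (c)$\to$(d) if $B$ is regular.
\end{Rem}

By Galois theory, $\id,\sigma,\ldots,\sigma^{p-1}$ is a basis of the left $L$-vector space $\End_K(L)$. Since $L=K\otimes_AB$, the ring $\End_A(B)$ consists of those $\varphi\in\End_K(L)$ which satisfy $\varphi(B)\subset B$.

\begin{Lemma}\label{Lemma:Lead}
Let $0\le n\le p-1$ and let $\varphi=\sum_{j=0}^nc_j\sigma^j$ with $c_j\in L$. If $\varphi(B)\subset B$, then $c_n\cdot I_G^n\subset B$.
\end{Lemma}
{\it Proof.} For $n=0$ we have $c_0=\varphi(1)\in B$. Let $n\ge1$ and $b\in B$. The operator
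$$
(\varphi\circ b-b\circ\varphi)\circ\sigma^{-1}=\sum_{j=1}^nc_j\,\big(\sigma^j(b)-b\big)\,\sigma^{j-1}
$$
maps $B$ into $B$. By induction, $c_n(\sigma^n(b)-b)\,I_G^{n-1}\subset B$. As $p$ is prime, $\sigma^n$ generates $G$. So the elements $\sigma^n(b)-b$ generate $I_G$.\ok

For the next two propositions we assume that there are an element $f\in L^\times$ and a non-zero ideal $\fa$ of $A$ such that
$$
I_G\subset f\fa B\quad\mbox{and}\quad v_\q(I_G)=v_\q(f\fa B)\;\mbox{ for all }\q\;.\leqno(*)
$$
If $B$ is factorial, this holds with $\fa=A$ and $f$ a greatest common divisor of $I_G$. Only this case is needed for the conjecture.

\begin{Prop}\label{Prop:End}
Assume $(*)$ and set $\theta:=f^{-1}(\sigma-\id)$. Then $\id,\theta,\ldots,\theta^{p-1}$ is an $L$-basis of $\End_K(L)$. An operator $\varphi=\sum_{n=0}^{p-1}c_n\theta^n$ maps $B$ into $B$ if and only if $c_n\fa^n\subset B$ for all $n$. In particular, if $\fa=A$, then
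$$
\End_A(B)=B\oplus B\cdot\theta\oplus\ldots\oplus B\cdot\theta^{p-1}\;.
$$
\end{Prop}
{\it Proof.} The ideals $I_G$ and $\fa B$ are stable under $G$. Hence so is the divisor of $f$, and $\sigma(f)/f$ is a unit of $B$. It follows that
$$
\theta^n=\varepsilon_nf^{-n}\sigma^n+(\mbox{an $L$-linear combination of }\id,\ldots,\sigma^{n-1})
$$
with $\varepsilon_n\in B^\times$. This gives the first assertion. Since $\theta$ is $A$-linear and $\theta(B)\subset\fa B$, we have $\theta^n(B)\subset\fa^nB$. So the stated condition is sufficient.

Conversely, let $\varphi\ne0$ map $B$ into $B$, and let $n$ be maximal with $c_n\neq0$. Lemma~\ref{Lemma:Lead} gives $c_nf^{-n}I_G^n\subset B$. By $(*)$ we get $v_\q(c_n\fa^nB)\ge0$ for all $\q$. Thus $c_n\fa^n\subset B$, because $B$ is normal. Now $\varphi-c_n\theta^n$ again maps $B$ into $B$, and we conclude by induction on $n$.\ok

\begin{Prop}\label{Prop:Free}
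Assume $(*)$. If $B$ is a free $A$-module, then $I_G$ is principal.
\end{Prop}
{\it Proof.} The rank of $B$ is $p\ge2$, and $1$ is part of a basis because $A$ is local. So there are $\varphi\in\End_A(B)$ and $b\in B$ with $\varphi(1)=0$ and $\varphi(b)=1$. Write $\varphi=\sum c_n\theta^n$. Then $c_0=\varphi(1)=0$ and
$$
1=\sum_{n=1}^{p-1}c_n\theta^n(b)\quad\mbox{with}\quad c_n\theta^n(b)\in c_n\fa^nB\subset B\;.
$$
As $B$ is local, one of the terms $c_n\theta^n(b)$ is a unit. For this $n\ge 1$ we have $c_n\fa^nB=B$. So $\fa B$ is invertible, and therefore $\fa B=aB$ for some $a\in B$.

Replacing $(f,\fa)$ by $(fa,A)$, we may thus assume from the start that $\fa=A$. Then $c_n$ and $\theta^n(b)$ both lie in $B$, so $\theta^n(b)$ is a unit. The element $y:=\theta^{n-1}(b)\in B$ satisfies $I(y)=f\cdot\theta^n(b)$. Hence $f\in I_G\subset fB$.\ok

\begin{Lemma}\label{Lemma:Gor}
Condition {\rm(c$'$)} implies that $(*)$ holds for suitable $f$ and $\fa$.
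\end{Lemma}
{\it Proof.} By faithful flatness $A$ is noetherian. The trace form identifies $\Hom_A(B,A)$ with the inverse different, which is therefore of the form $fB$ with $f\in L^\times$. We claim that
$$
v_\q(f)=-(p-1)\,v_\q(I_G)\quad\mbox{for all }\q\;.
$$
If $I_G\not\subset\q$, the inertia group of $\q$ is trivial and both sides vanish. If $I_G\subset\q$, then $\q$ is the only prime above $\fp:=\q\cap A$. By Remark~\ref{Rem:KL} we have $B_\q=A_\fp[y]$ for some $y$. The different at $\q$ is generated by $\prod_{j=1}^{p-1}(y-\sigma^j(y))$, and each factor generates $I_GB_\q$. This proves the claim.

The number $v_\q(I_G)$ depends only on $\q\cap A$, and all ramification indices divide $p$. So there is a divisorial ideal $\fa$ of $A$ with $v_\q(\fa B)=p\,v_\q(I_G)$ for all $\q$. Then $v_\q(f\fa B)=v_\q(I_G)$. Since $B$ is flat over $A$, the ideal $\fa B$ is again divisorial, and hence $I_G\subset f\fa B$.\ok

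{\it Proof of Theorem}~\ref{Thm:Main}.\\[2mm]
(a)$\leftrightarrow$(b)$\to$(c) is contained in Remark~\ref{Rem:KL}.\\
(b)$\to$(c$'$): If $B=A[y]$ and $F\in A[T]$ is the minimal polynomial of $y$, the inverse different is generated by $1/F'(y)$.\\
(c$'$)$\to$(a) follows from Lemma~\ref{Lemma:Gor} and Proposition~\ref{Prop:Free}.\\
(c)$\to$(a) for factorial $B$ follows from Proposition~\ref{Prop:Free}.\\
(c)$\to$(c$'$) for Gorenstein $B$: By flat descent $A$ is noetherian and Gorenstein. So $\Hom_A(B,A)$ is the canonical module of $B$, which is isomorphic to $B$; cf.\ \cite[3.3.7 and 3.3.15]{BH}.\\[2mm]
Now let $B$ be regular, hence factorial. In view of Remark~\ref{Rem:KL} it remains to show (d)$\to$(c). If $A$ is regular, its integral closure $B$ in the separable extension $L/K$ is a finite $A$-module. It is a maximal Cohen--Macaulay module, so it is free by the Auslander--Buchsbaum formula.\ok

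For arbitrary normal rings, (c$'$) cannot be weakened to (c).

\begin{Ex}\rm
Let $p\ge3$, let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity, and let
$$
B:=\mathbb C[[x^p,x^{p-1}y,\ldots,y^p]]\;,\qquad\sigma(x^iy^{p-i}):=\zeta^ix^iy^{p-i}\;.
$$
Then $B$ is normal and free over $A=\mathbb C[[x^p,y^p]]$, but $I_G=(x^{p-1}y,\ldots,xy^{p-1})$ is not principal. For the Gorenstein property of abelian covers of smooth complex varieties see \cite{I}.
\end{Ex}

We turn to the preparations for Theorem~\ref{Thm:Toric}.

\begin{Rem}\label{Rem:sh}\rm
Let $G$ be any finite group acting trivially on $k_B$. Then $k_B$ is purely inseparable over the residue field $k_A$ of $A$, so $B\otimes_AA^{\sh}$ is the strict henselization $B^{\sh}$. By flatness its ring of invariants is $A^{\sh}$. Its augmentation ideals are the $I_gB^{\sh}$. Passing to $B^{\sh}$ does not affect the regularity of $A$ or $B$, inclusions between ideals, their being principal, or their valuations at primes of height one.
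\end{Rem}

Totaro proves the following statement when $k_B$ is perfect and $p\in f^{p-1}\m$, and asks whether the second assumption can be dropped; cf.\ \cite[Theorem 2.2]{T} and the comments following it. He works with a $\mu_p$-torsor over $B$. We use a $\mathbb G_m$-torsor, which has the advantage of being regular.

\begin{Prop}\label{Prop:mu}
Let $B$ be regular of dimension $d$ and let $G$ be of order $p={\rm char}\,k_B$. Let $0\ne f\in\m$ and $s\in L^\times$ satisfy
$$
I_G\subset f\m\quad\mbox{and}\quad\sigma(s)=(1+f)\,s\;.
$$
Then $B$ has a regular system of parameters $x_1,\ldots,x_d$ with $\sigma(x_j)=(1+f)^{n_j}x_j$ and $0\le n_j<p$, and $A$ is a $\mu_p$-quotient of type $\frac1p(n_1,\ldots,n_d)$.
\end{Prop}
{\it Proof.} The unit $u:=1+f$ has norm $1$. For $n\in\mathbb Z$ set
$$
B_n:=\{b\in B\,;\,\sigma(b)=u^nb\}=B\cap Ks^n\;.
$$
We first show that
\begin{equation}\label{eq:window}
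B=B_r\oplus B_{r+1}\oplus\ldots\oplus B_{r+p-1}\quad\mbox{for every }r\in\mathbb Z\;.
\end{equation}
Since $s\notin K$, each $b\in B$ is uniquely a sum $\sum_{n=r}^{r+p-1}b_n$ with $b_n\in Ks^n$. Extend the action of $G$ to the regular local ring $B':=B[T]_{\m B[T]}$ by $\sigma(T):=uT$. The action on $B'/fB'$ is trivial, $T$ is a unit, and $I(T)=fT$. So $I(T)$ generates the augmentation ideal of $B'$. By Remark~\ref{Rem:KL}, the elements $T^r,\ldots,T^{r+p-1}$ form a basis of $B'$ over its ring of invariants. In the expression $b=\sum(b_nT^{-n})\cdot T^n$ the coefficients are invariant elements of $L(T)$, so they belong to $B'$. Hence $b_n\in B'\cap L=B$, which proves (\ref{eq:window}).

In particular $A=B_0$ is a direct summand of $B$. So $A$ is noetherian, and $B$ is finite over $A$. For $0<n<p$ and $b\in B_n$ we have
$$
(1+u+\ldots+u^{n-1})\,b=I(b)/f\in\m\;,
$$
and the first factor is a unit. Therefore $\m=\m_A\oplus B_1\oplus\ldots\oplus B_{p-1}$, where $\m_A=\m\cap A$. So we can choose regular parameters $x_j\in B_{n_j}$ with $0\le n_j<p$.

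The element $\varepsilon:=\prod_{i=0}^{p-1}s/\sigma^i(s)$ is a unit of $B$ and lies in $B_p$. Thus $B_{n+p}=\varepsilon B_n$ for all $n$. Consider the subring
$$
R:=\sum_{n\in\mathbb Z}B_nt^n=\bigoplus_{n=0}^{p-1}B_nt^n\;\subset\;B[t]/(\varepsilon t^p-1)\;.
$$
It is $\mathbb Z/p$-graded and finite over $R_0=A$, so $\dim R=d$. The ideal $\mathfrak n:=\sum_n(\m\cap B_n)t^n$ has quotient $k_A$, and the $p$-th powers of its homogeneous elements lie in $\m_A$. So $R$ is local with maximal ideal $\mathfrak n$.

Let $b\in\m\cap B_n$ with $0\le n<p$, and write $b=\sum_jc_jx_j$ with $c_j\in B$. Decompose $c_j=\sum_lc_{j,l}$ with $c_{j,l}\in B_l$ according to (\ref{eq:window}) for $r=-n_j$. Then $c_{j,l}x_j\in B_{l+n_j}$ and $0\le l+n_j<p$. Comparing components, we find
$$
b\,t^n=\sum_{j=1}^d\big(c_{j,n-n_j}\,t^{n-n_j}\big)\cdot\big(x_jt^{n_j}\big)\;.
$$
So $\mathfrak n$ is generated by the $d$ homogeneous elements $x_jt^{n_j}$, and $R$ is regular.\ok

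{\it Proof of Theorem}~\ref{Thm:Toric}.\\[2mm]
Consider the $k_B$-linear action of $\theta$ on the associated graded ring $\gr B=\operatorname{Sym}(\m/\m^2)$. If $f$ is a unit, then $\theta$ acts as a scalar multiple of $\sigma-\id$, and $(\sigma-\id)^p=0$ on $\gr B$. If $f\in\m$, then $\theta$ acts as a derivation by (\ref{eq:Leibniz}). So there are two possibilities. If $\bar\theta$ is nilpotent, then $\theta$ is nilpotent on every $\m^j/\m^{j+1}$. If $\bar\theta$ has an eigenvalue $\lambda\neq0$ in an algebraic closure of $k_B$, then $f\in\m$, and $j\lambda$ is an eigenvalue of $\theta$ on $\m^j/\m^{j+1}$ for every $j\ge0$.

(i)$\to$(ii): Let $\pi\in\End_A(B)$ be a projection onto $A$. Since $\pi(1)=1$, Proposition~\ref{Prop:End} gives $\pi=\id+\sum_{n\ge1}c_n\theta^n$ with $c_n\in B$. If $\bar\theta$ were nilpotent, $\pi$ would act unipotently on every $\m^j/\m^{j+1}$. Then $\pi$ would be injective, which is impossible as $A\ne B$.

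(ii)$\to$(i): Let $\chi\in K[T]$ be the characteristic polynomial of $\theta\in\End_K(L)$. The relation $\chi(\theta)=0$ expresses $\theta^p\in\End_A(B)$ in the basis $\id,\theta,\ldots,\theta^{p-1}$. By Proposition~\ref{Prop:End}, the coefficients of $\chi$ lie in $B\cap K=A$. The reduction $\bar\chi\in k_A[T]$ annihilates the action of $\theta$ on $\gr B$. It is monic of degree $p$, so
\begin{equation}\label{eq:chi}
\bar\chi=\prod_{j=0}^{p-1}(T-j\lambda)\;.
\end{equation}
As $\theta(1)=0$, we can write $\chi=T\cdot\rho(T)$, and $\rho(0)\in A^\times$ by (\ref{eq:chi}). Then $\rho(0)^{-1}\rho(\theta)$ is a projection of $B$ onto $\ker\theta=A$.

(ii)$\to$(iii): By Remark~\ref{Rem:sh} we may assume that $A$ is strictly henselian. The polynomial (\ref{eq:chi}) is separable, so $\lambda$ lifts to a root $\mu\in A^\times$ of $\chi$. Choose $s\in L^\times$ with $\theta(s)=\mu s$, that is, $\sigma(s)=(1+\mu f)s$. Now Proposition~\ref{Prop:mu} applies with $\mu f$ in place of $f$. The parameters found there satisfy $\theta(x_j)\equiv\mu n_jx_j\bmod\m^2$. This also proves the last assertion of the theorem.

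(iii)$\to$(iv): The monomials of degree zero in the homogeneous parameters of $R$ form a saturated monoid of rank $d$, and the non-constant ones generate the maximal ideal of $R_0$. So they define a regular log structure; cf.\ \cite[\S1]{T}.

(iv)$\to$(i): By \cite[Theorem 3.2]{K}, the completion of $A^{\sh}$ has the form $W[[M]]/(p-\psi)$. Here $W$ is a Cohen ring, $M$ is a fine saturated monoid without non-trivial units, and $\psi$ has no constant term. Embed $M$ into some $\mathbb N^r$ such that $M=M^{\rm gp}\cap\mathbb N^r$. Then $W[[M]]/(p-\psi)$ is a direct summand of the regular local ring $S:=W[[\mathbb N^r]]/(p-\psi)$. Hence $A\to S$ is pure.

The ring $A$ is noetherian, so $B$ is finite over $A$. The finite map $S\to S\otimes_AB$ is surjective on spectra, hence injective. By the direct summand theorem of Hochster \cite{H} and Andr\'e \cite{A}, a regular ring is a direct summand of each of its finite extensions. Thus $A\to S\otimes_AB$ is pure. This map factors through $B$, so $A\to B$ is pure. It splits, since $B/A$ is finitely presented.\ok

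We now allow groups of composite order.

{\it Proof of the first part of Theorem}~\ref{Thm:Cyclic}.\\[2mm]
By Remark~\ref{Rem:sh} we may assume that $A=B^G$ is strictly henselian. Then $A$ contains the $|H|$-th roots of unity, and $B$ has regular parameters $w_1,\ldots,w_d$ which are eigenvectors of $H$. For $h\in H$ one has $I_h=(w_j\,;\,h(w_j)\ne w_j)$. Indeed, modulo the latter ideal $h$ acts trivially on the associated graded ring, and hence trivially, its order being invertible. So for $h\ne1$, the ideal $I_h$ is principal if and only if it lies in some $\q$, if and only if $h$ moves only one of the $w_j$.

Suppose that $A$ is regular, and let $N\subset G$ be generated by the inertia groups of all $\q$. The finite normal extension $A\subset B^N$ is unramified in codimension one. By the purity theorem of Zariski and Nagata it is \'etale, so $N=G$; this is Serre's argument. Every subgroup of $G$ is the product of its intersections with $P$ and $H$. Hence $H$ is generated by elements with principal augmentation ideal. So we may assume this property for the rest of the proof.

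After renumbering, $H=H_1\times\ldots\times H_r$, where $H_j$ is cyclic of order $e_j>1$ and moves only $w_j$. We have $e_\q=e_j$ for $\q=Bw_j$ with $j\le r$, and $e_\q=1$ otherwise. The ring $C:=B^H$ is a direct summand of $B$, so it is noetherian and $B$ is finite over it. Its residue field is $k_B$. By Nakayama's Lemma, $B$ is generated over $C$ by the monomials $w^\alpha=w_1^{\alpha_1}\cdots w_r^{\alpha_r}$ with $0\le\alpha_j<e_j$. These belong to distinct characters of $H$, so the eigenspaces of $B$ are the $Cw^\alpha$. In particular $B$ is free over $C$, and $C$ is regular. Note also that $e_j$ divides the $w_j$-adic valuation of every non-zero element of $C$.

Let $P=\langle\sigma\rangle$ and let $I'\subset C$ be the augmentation ideal of its action on $C$. By Theorem~\ref{Thm:Main}, we must show that $I'$ is principal if and only if $f^+\in I_P$.

As $\sigma$ commutes with $H$, we have $\sigma(w_j)=u_jw_j$ with $u_j\in C$ for $j\le r$. The norm of $u_j$ is $1$, so $u_j\equiv1\bmod\m$. Therefore $\sigma(w_j^{e_j})-w_j^{e_j}$ equals $(u_j-1)w_j^{e_j}$ up to a unit of $C$, and we obtain
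$$
I_P=BI'+\sum_{j=1}^rB\,(u_j-1)\,w_j\quad\mbox{with}\quad(u_j-1)\,w_j^{e_j}\in I'\;.
$$
Projecting to $C$, respectively multiplying by $w^*:=\prod_jw_j^{e_j-1}$, gives
$$
I_P\cap C=I'\quad\mbox{and}\quad w^*I_P\subset BI'\;.
$$
Let $f$ be a greatest common divisor of $I_P$. The ideal $Bf$ is $H$-stable, so we can take $f$ to be an eigenvector $cw^\alpha$ with $c\in C$. Then we can take $f^+=c\prod_{\alpha_j>0}w_j^{e_j}$, and $Bf\cap C=Cf^+$. Hence $I'\subset Cf^+$, with equality if and only if $f^+\in I_P$. It remains to see that equality holds whenever $I'$ is principal, say $I'=Cc'f^+$ with $c'\in C$. In that case $c'f^+$ divides $w^*f$, so $c'$ divides $w^*$. The $w_j$-adic valuation of $c'$ is a multiple of $e_j$, so $c'$ is a unit.\ok

Two standard formulae enter the remaining constructions.

\begin{Rem}\label{Rem:90}\rm
\itm{i} In characteristic $p$ one has $\sum_{i=0}^{p-1}(x+i\delta)^{p-1}=-\delta^{p-1}$.\\[1mm]
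\itm{ii} Let $\sigma$ be an automorphism of order $q$ of a ring $S$, and $\Tr:=\sum_{j=0}^{q-1}\sigma^j$. If $\beta,v\in S$ and $\Tr(v)=0$, then $\Tr(\beta)\cdot v\in(\sigma-\id)(S)$. Indeed, $\sigma-\id$ maps $\sum_{0\le i<j<q}\sigma^i(v)\sigma^j(\beta)$ to $-\Tr(\beta)\cdot v$.
\end{Rem}

{\it Proof of the second part of Theorem}~\ref{Thm:Cyclic}.\\[2mm]
Let $k$ be algebraically closed of characteristic $p$. We define $k[a,b]$-automorphisms $\sigma_0,\sigma_1$ of a polynomial ring $S$ over $k[a,b]$, and take for $B$ the local ring of $S$ at the origin.

First let $n=p^2$ and $S:=k[a,b,x,y]$. For $\nu=0,1$ set $c:=(ab)^p$ and $\delta:=ab^\nu$, and define
$$
\sigma_\nu(x):=x+\delta\;,\qquad\sigma_\nu(y):=y+a+\frac{c}{\delta^{p-1}}\,x^{p-1}\;.
$$
By Remark~\ref{Rem:90}, $\sigma_\nu^p$ fixes $x$ and sends $y$ to $y-c$. So $\sigma_\nu$ has order $p^2$. Since $ab$ divides $c/\delta^{p-1}$, we have $\sigma_\nu(y)-y=a\cdot(\mbox{unit})$ in $B$. Thus for both values of $\nu$
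$$
I_{\sigma_\nu}=(a)\quad\mbox{and}\quad I_{\sigma_\nu^p}=(c)\;.
$$
The invariants of $\sigma_\nu^p$ in $B$ form the local ring of $k[a,b,x,Y]$ at the origin, where $Y:=y^p-c^{p-1}y$. One has $\sigma_\nu(Y)-Y=a^p\cdot(\mbox{unit})$. So $\sigma_\nu$ acts on this regular ring with order $p$ and with augmentation ideal $(ab^\nu,a^p)$. By Theorem~\ref{Thm:Main}, the ring $B^{\sigma_\nu}$ is regular for $\nu=0$ and not regular for $\nu=1$. We also note that $\Tr((xy)^{p-1})=(c\delta)^{p-1}$.

Next suppose that we have such a pair of order $q=p^r$ on $S$, and that some power $g$ of $ab$ lies in $\Tr(S)$ and in all non-zero augmentation ideals, for both actions. Choose $\beta_\nu\in S$ with trace $g$ under $\sigma_\nu$, and extend $\sigma_\nu$ to $S[w]$ by $\sigma_\nu(w):=w+g\beta_\nu$. Then $\sigma_\nu^q(w)=w+g^2$, so the new order is $pq$. For $q\nmid j$ the augmentation ideal of $\sigma_\nu^j$ is extended from $S$, and that of $\sigma_\nu^q$ is $(g^2)$. The invariants of $\sigma_\nu^q$ form the ring $S[Z]$ with $Z:=w^p-g^{2(p-1)}w$, and
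$$
\sigma_\nu(Z)-Z=g^p\cdot\big(\beta_\nu^p-g^{p-1}\beta_\nu\big)\;.
$$
The second factor has trace zero on $S$. By Remark~\ref{Rem:90} there is a $\gamma\in S$ such that $Z-\gamma$ is invariant. Hence $S[w]^{\sigma_\nu}=S^{\sigma_\nu}[Z-\gamma]$, which is regular at the origin exactly when $S^{\sigma_\nu}$ is. The new trace of $\beta_\nu w^{p-1}$ is $-g^{2p-1}$, so the induction continues. This settles all powers of $p$.

Finally, for $n=p^re$ with $p\nmid e$, adjoin a variable $v$ which both automorphisms multiply by the same primitive $e$-th root of unity. The augmentation ideals still agree, and the rings of invariants are $S^{\sigma_\nu}[v^e]$.\ok

So for groups of order $p^2$, principal augmentation ideals do not suffice for regularity. A related example for $\mathbb Z/2\times\mathbb Z/2$ is given in \cite[\S1]{W}. They are not necessary either, and regularity cannot be tested by dividing out one group of order $p$ at a time.

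\begin{Ex}\rm
Let $k$ be a field of characteristic $p$ and $B:=k[[a,b,x,y]]$. Set $\Delta:=a^2+b^2$, $\delta:=\Delta^2$ and $z:=ax+by$. Define $\sigma$ over $k[[a,b]]$ by
$$
\sigma(x):=x+\Delta a-\delta bz^{p-1}\;,\qquad\sigma(y):=y+\Delta b+\delta az^{p-1}\;.
$$
Then $\sigma(z)=z+\delta$, and Remark~\ref{Rem:90} gives $\sigma^p(x)=x+\delta^pb$ and $\sigma^p(y)=y-\delta^pa$. So $G=\langle\sigma\rangle$ has order $p^2$, and
$$
I_\sigma=\Delta\cdot(a,b)\;,\qquad I_{\sigma^p}=\delta^p\cdot(a,b)\;.
$$
Thus no element $g\ne1$ of $G$ has a principal augmentation ideal, and $B^{\sigma^p}$ is singular by Theorem~\ref{Thm:Main}.

Nevertheless $B^G$ is regular. To see this, put $F(T):=T^p-(\delta^pb)^{p-1}T$. Then
$$
\sigma(F(x))-F(x)=F(\Delta a)-(\delta b)^p\big(z^{p(p-1)}-\delta^{(p-1)^2}z^{p-1}\big)\;.
$$
The right-hand side lies in $S:=k[a,b,z]$, on which $\sigma$ has order $p$. The term $F(\Delta a)$ is a $k[a,b]$-multiple of $a\delta=\sigma(az)-az$. The last bracket has trace zero, and $\delta^{p-1}\in\Tr(S)$. By Remark~\ref{Rem:90}, the right-hand side is therefore of the form $\sigma(\gamma)-\gamma$ with $\gamma\in(a,b)S$. So $X:=F(x)-\gamma$ is invariant and $X\equiv x^p\bmod(a,b)$. In the same way one finds an invariant $Y\equiv y^p\bmod(a,b)$. Now $B$ is free of rank $p^2$ over the regular subring $k[[a,b,X,Y]]$ of $B^G$. This subring is normal and has the same field of fractions as $B^G$, so it equals $B^G$.\ok
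\end{Ex}

\begin{thebibliography}{BH}
\itemsep0ex
\bibitem[A]{A} Andr\'e, Y.: {\sl La conjecture du facteur direct\/}. Publ. Math. IH\'ES {\bf 127}, 71--93, 2018.
\bibitem[BH]{BH} Bruns, W.; Herzog, J.: {\sl Cohen--Macaulay Rings\/}. Cambridge University Press, 1993.
\bibitem[C]{C} Chen, Y.: {\sl The Kemper--Malle conjecture and isolated linear quotient singularities\/}. ArXiv:2610.29849, 2026.
\bibitem[D]{D} Demazure, M.: {\sl Invariants sym\'etriques entiers des groupes de Weyl et torsion\/}. Invent. Math. {\bf 21}, 287--301, 1973.
\bibitem[H]{H} Hochster, M.: {\sl Contracted ideals from integral extensions of regular rings\/}. Nagoya Math. J. {\bf 51}, 25--43, 1973.
\bibitem[I]{I} Iacono, D.: {\sl Local structure of abelian covers\/}. ArXiv:math/0511700, 2005.
\bibitem[K]{K} Kato, K.: {\sl Toric singularities\/}. Amer. J. Math. {\bf 116}, 1073--1099, 1994.
\bibitem[KL]{KL} Kir\'aly, F.; L\"utkebohmert, W.: {\sl Group actions of prime order on local normal rings\/}. Algebra Number Theory {\bf 7}, 63--74, 2013. ArXiv:1001.1945.
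\bibitem[RS]{RS} Rudakov, A.N.; Shafarevich, I.R.: {\sl Inseparable morphisms of algebraic surfaces\/}. Math. USSR Izv. {\bf 10}, 1205--1237, 1976.
\bibitem[S]{S} Serre, J.-P.: {\sl Groupes finis d'automorphismes d'anneaux locaux r\'eguliers\/}. Colloque d'Alg\`ebre (Paris, 1967), Exp. 8.
\bibitem[T]{T} Totaro, B.: {\sl Terminal 3-folds that are not Cohen--Macaulay\/}. ArXiv:2407.02608, 2024.
\bibitem[W]{W} Wewers, S.: {\sl Regularity of quotients by an automorphism of order $p$\/}. ArXiv:1001.0607, 2010.
\bibitem[Y]{Y} Yuan, S.: {\sl Inseparable Galois theory of exponent one\/}. Trans. Amer. Math. Soc. {\bf 149}, 163--170, 1970.
\end{thebibliography}
\end{document}
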